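\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newenvironment{pf}{\noindent PROOF\ }{\hfill$\square$\medskip}

\begin{document}

\title{An Obstruction to Analytic Integrability at Collision:
the Anisotropic Kepler Problem on Every Energy Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By comparing the orders of vanishing of a first integral at the nodes and
saddles of the collision manifold, we obtain an obstruction to real-analytic
integrability that does not require chaotic motion. We apply it to the planar
Anisotropic Kepler Problem (AKP). For every anisotropy and every energy, including
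zero and positive energies, the energy level has no nonconstant real-analytic first
integral, even over an arbitrarily small neighbourhood of the centre. Smooth first
integrals do exist there. We also prove nonintegrability results in higher dimensions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $U$ be a positive analytic function on $\R^n\setminus\{0\}$, $n\ge2$, homogeneous
of degree $-1$, and let $H=|p|^2/2-U(q)$. For $h\in\R$ and $0<R\le\infty$ the set
\[
\Sigma_{h,R}=\{(q,p):\ H=h,\ 0<|q|<R\}
\]
is a connected analytic manifold. A {\it first integral} on $\Sigma_{h,R}$ is a
function on this manifold annihilated by the Hamiltonian vector field. Unless we say
otherwise, {\it analytic} means real-analytic and {\it meromorphic} means locally a
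quotient of real-analytic functions. The planar Anisotropic Kepler Problem (AKP),
introduced by Gutzwiller \cite{Gutzwiller}, is the case
\begin{equation}
U=(q_1^2+\mu q_2^2)^{-1/2},\qquad \mu>1. \label{akp}
\end{equation}
A positive constant factor in $U$, or a value $0<\mu<1$, is reduced to this form by
rescaling and exchanging the axes.

In \cite{Santoprete} Santoprete states that the AKP has no analytic first integral
independent of $H$. The argument there reduces the problem to a geodesic flow and
looks for Killing fields. These account only for integrals linear in the velocities:
the triaxial ellipsoid has no nonzero Killing field, yet its geodesic flow is
analytically integrable. A different proof is therefore needed, and we use no result
of \cite{Santoprete}.

Three other approaches are known. At negative energy there is symbolic dynamics for
strong anisotropy, $\mu>9/8$; see Devaney \cite{Devaney} and Casasayas and Llibre
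\cite{Casasayas}. The theories of Ziglin and of Morales and Ramis apply to all $\mu>1$
\cite{Yoshida,Arribas,Acosta}, and Combot \cite{Combot} has treated all analytic planar
potentials of degree $-1$. These results concern integrals that are meromorphic in a
{\it complex} domain containing a complexified rectilinear orbit of nonzero energy, and a
real-analytic integral need not extend to such a domain. Finally, Shibayama
\cite{Shibayama} used McGehee's blow-up \cite{McGehee} to exclude real-meromorphic
integrals defined on the whole phase space. This is the work closest to ours. It
requires a focus on the collision manifold, which for the AKP again means $\mu>9/8$.

The main purpose of this paper is to prove that {\it for every $\mu>1$, every $h$ and
every $R$, all analytic first integrals on $\Sigma_{h,R}$ are constant}. Thus the
anisotropy may be weak, the integral need only be defined on a small part of one real
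energy level, and the energy may be zero or positive. For $h\ge0$, or for small $R$,
there is no compact invariant set in $\Sigma_{h,R}$ and there are many smooth first
integrals, so the result cannot be obtained from a horseshoe.

The idea is that a first integral, rescaled towards collision, tends to a homogeneous
first integral of the zero energy problem. Its degree can be computed both at a node
and at a saddle of the collision manifold. For $\mu<9/8$ the two computations can agree
only if $\sqrt{9-8\mu}$ and $\sqrt{9-8/\mu}$ are both rational, and an elliptic curve
of rank zero shows that they never are. That integrability forces rational exponents is
a theme going back, for algebraic integrals, to Yoshida \cite{Yoshida83}.

In the next section we develop the method for a general planar potential. In Section 3
we describe the collision manifold of the AKP, and in Section 4 we prove the main
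theorem, together with a meromorphic version valid outside an explicit countable set of
values of $\mu$. The last section treats Gutzwiller's axially symmetric spatial problem
for every anisotropy, and the problem in $\R^n$ with countably many exceptions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nodes and Saddles at Collision: The Leading Term of a First Integral}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n=2$. Write $q=\rho^2(\cos\theta,\sin\theta)$ and $U=u(\theta)/\rho^2$, and let
$\psi$ be the angle from $q$ to $p$. For small $\rho>0$, the variables $\rho$ and
$\zeta=(\theta,\psi)\in\T^2$ are coordinates on $\Sigma_{h,R}$. They are a form of
McGehee's coordinates; compare \cite{Devaney,HuYu}. In the time
$d\tau=|p|\,dt/(2|q|)$ the equations of motion are
\begin{equation}
\rho'=\rho\cos\psi,\qquad \theta'=2\sin\psi,\qquad
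\psi'=\frac{u\sin\psi+u_\theta\cos\psi}{u+h\rho^2}-2\sin\psi. \label{full}
\end{equation}
Both on the collision manifold $\rho=0$ and at zero energy the angles obey
\begin{equation}
\theta'=2\sin\psi,\qquad \psi'=-\sin\psi-f(\theta)\cos\psi,\qquad f=-u_\theta/u.
\label{torus}
\end{equation}
A nondegenerate critical point $\theta_0$ of $u$ gives two equilibria, $(\theta_0,0)$
and $(\theta_0,\pi)$. Their eigenvalues are $-\lambda_1,-\lambda_2$ and
$\lambda_1,\lambda_2$ respectively, where
\begin{equation}
\lambda_{1,2}=\tfrac12\Bigl(1\mp\sqrt{1-8f_\theta(\theta_0)}\Bigr). \label{exponents}
\end{equation}
A minimum of $u$ gives two saddles, and we then write $\lambda_1=-a$, $\lambda_2=1+a$
with $a>0$. A maximum gives a sink and a source. We call both of these {\it nodes},
even when the eigenvalues are complex.

Near a node $N$ we use $\ell=\log\rho$ as time, which makes $N$ attracting. By the
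Poincar\'e--Dulac theorem \cite{Arnold} there are analytic coordinates $z=(x,y)$ centred
at $N$ in which the zero energy flow in this time has one of the forms
\begin{align*}
&\text{(F)} && \Phi_T=e^{-T/2}\cdot(\text{rotation by }\omega T), && \omega>0,\\
&\text{(L)} && \Phi_T(x,y)=(e^{-\lambda_1T}x,\ e^{-\lambda_2T}y),
   && 0<\lambda_1<\tfrac12<\lambda_2<1,\\
&\text{(R)} && \Phi_T(x,y)=(e^{-\lambda_1T}x,\ e^{-\lambda_2T}(y+Tx^m)),
   && \lambda_2=m\lambda_1,\ m\in\{1,2,\dots\}.
\end{align*}
A double eigenvalue falls under (R), because the linear part is not scalar. We regard
$\Phi$ as a flow on all of $\R^2$, and we give $x$ and $y$ the {\it weights}
$\operatorname{Re}\lambda_1$ and $\operatorname{Re}\lambda_2$.

Let $B_N\subset\T^2$ be the basin of attraction or repulsion of $N$ under
(\ref{torus}). The map $z_N(\rho,\zeta)=\Phi_{-\log\rho}(z(\zeta))$, defined for $\zeta$
near $N$, is constant on zero energy orbits. It extends along them to an analytic
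submersion $z_N:(0,\infty)\times B_N\to\R^2$, with
\begin{equation}
z_N(\kappa\rho,\zeta)=\Phi_{-\log\kappa}(z_N(\rho,\zeta)),\qquad \kappa>0.
\label{scaling}
\end{equation}
This map identifies the orbits of (\ref{torus}) in $B_N$ with the orbits of $\Phi$.

At any energy, $\zeta=N$ is a rectilinear solution of (\ref{full}). The following lemma
describes how orbits that pass close to collision approach it.

\begin{lemma}\label{transition}
Fix $h$, $R$ and a node $N$. For small $\rho_0$ there are analytic coordinates on the
section $\rho=\rho_0$, centred at $\zeta=N$, with the following property. If
$(\rho_1,\zeta)\in(0,\infty)\times B_N$ and $T\to+\infty$, the orbit of energy $h$
through $(e^{-T}\rho_1,\zeta)$ reaches the section, within $\Sigma_{h,R}$, at the point
with coordinates $\Phi_T\bigl(z_N(\rho_1,\zeta)+o(1)\bigr)$.
\end{lemma}

\begin{pf}
Near $N$ the equations read
\[
dz/d\ell=Z(z)+\rho^2W(\rho,z),\qquad W(\rho,0)=0,
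\]
where $Z$ generates $\Phi$ and $W$ is analytic. We simplify $W$ by analytic
substitutions $z\mapsto z+O(\rho^2|z|)$. The part linear in $z$ is a Fuchsian system at
$\rho=0$ whose exponents do not differ by a nonzero integer. By Frobenius' method, a
linear substitution removes the linear part of $W$.

Let $m=\lfloor\operatorname{Re}\lambda_2/\operatorname{Re}\lambda_1\rfloor$. For
$j=2,\dots,m$ in turn, remove the term $b(\rho)x^j$ of the second component of
$\rho^2W$ by the substitution $y\mapsto y-c(\rho)x^j$, where
\[
\rho\,dc/d\rho+(\lambda_2-j\lambda_1)c=b .
\]
Since $\lambda_2-j\lambda_1\ge0$ and $b=O(\rho^2)$, this has an analytic solution
$c=O(\rho^2)$. The only other terms affected have degree greater than $j$. Now the
components of $W$ satisfy
\[
W_1=O(|z|^2),\qquad W_2=O(|y||z|+|x|^{m+1}),
\]
so each has weight strictly greater than the corresponding coordinate.

Consider a solution starting at $\rho=\ep$ from a point $z_0$ near $0$, and write it as
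$z=\Phi_s(w(s))$ with $s=\ell-\log\ep$. The strict inequality of weights gives
$\delta\in(0,1)$ such that
\[
|dw/ds|=\rho^2\bigl|D\Phi_s(w)^{-1}W(\rho,\Phi_s(w))\bigr|
\le C\rho^2e^{-\delta s}=C\ep^2e^{(2-\delta)s},
\]
as long as $\rho\le\rho_0$ and $w$ stays in a fixed small ball. The powers of $s$ that
occur in case (R) are absorbed by decreasing $\delta$. Integrating up to
$s=\log(\rho_0/\ep)$ gives $w=z_0+O(\ep^\delta)$, uniformly in $z_0$. With
$\ep=e^{-T}\rho_1$ this proves the lemma, locally uniformly, for $\zeta$ near $N$, the
coordinates on the section being $\Phi_{-\log\rho_0}(z)$.

Any other point of $B_N$ is carried near $N$ by (\ref{torus}) in a fixed time $\tau$.
Rescaling $\rho$ by $e^{-T}$ replaces $h$ by $e^{-2T}h$ in (\ref{full}). Hence over that
time the rescaled orbit converges to a zero energy orbit, on which $z_N$ is constant.
\end{pf}

Let $F$ be a first integral on $\Sigma_{h,R}$ and let $g_N(x,y)$ be its germ on this
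section. In case (F) we let $T\to\infty$ only through multiples of $2\pi/\omega$.

\begin{lemma}\label{leading}
Suppose that either $g_N$ is smooth with nonzero Taylor series, or $g_N$ is meromorphic
and nonzero and $N$ is not of type {\rm(R)}. Then there are $\sigma\in\R$, an integer
$d\ge0$ and a nonzero weighted homogeneous function $P_N$ of weight $\sigma$ such that
\begin{equation}
e^{\sigma T}T^{-d}F(e^{-T}\rho,\zeta)\longrightarrow P_N(z_N(\rho,\zeta))
\label{limit}
\end{equation}
on a dense open subset of $(0,\infty)\times B_N$. The function $P_N$ is a polynomial in
the smooth case and is rational in the meromorphic case. In case {\rm(R)} it is a
multiple of a power of $x$.

If $g_N$ is smooth with zero Taylor series, the left side of (\ref{limit}) tends to $0$
for all $\sigma$ and $d$.
\end{lemma}

\begin{pf}
In the smooth case let $P$ be the part of lowest weight $\sigma$ of the Taylor series.
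By Taylor's formula, $(g_N-P)\circ\Phi_T=o(e^{-\sigma T})$ on bounded sets. In cases (F)
and (L) we have $P\circ\Phi_T=e^{-\sigma T}P$. In case (R),
\[
e^{\sigma T}P\circ\Phi_T=P(x,y+Tx^m)=c\,T^dx^{\sigma/\lambda_1}+O(T^{d-1}),
\]
where $c\ne0$ and $d$ is the degree of $P$ in $y$. Now apply Lemma \ref{transition}. For
a meromorphic germ, treat numerator and denominator separately. The last assertion also
follows from Taylor's formula.
\end{pf}

We now turn to the saddles. Suppose $\rho^\sigma\phi(\zeta)$ is a first integral at zero
energy, with $\phi$ meromorphic and nonzero. In a flow box of (\ref{torus}), $\phi$ is a
nonvanishing analytic factor times a meromorphic function of the transversal variable.
Hence $\phi$ has a well defined {\it order} along each nonconstant orbit, positive for a
zero and negative for a pole.

\begin{lemma}\label{saddle}
Let such a function $\phi$ be defined on a punctured neighbourhood of a saddle
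$S=(\theta_0,\pi)$. If it has order $i$ along a stable branch and order $j$ along an
unstable branch of $S$, then
\begin{equation}
\sigma=i(1+a)-ja. \label{index}
\end{equation}
\end{lemma}

\begin{pf}
Fix transversals to the two branches. A smooth planar saddle is $C^1$ linearizable
\cite{Hartman}. So an orbit that passes from the first transversal to the second in a
long time $\tau$ enters at distance $\asymp e^{-(1+a)\tau}$ from the stable branch and
leaves at distance $\asymp e^{-a\tau}$ from the unstable one. Here $\asymp$ means that
the ratio stays between positive constants. The integral of $|\zeta-S|$ over the passage
is bounded, so by (\ref{full}) $\rho$ is multiplied by a factor $\asymp e^{-\tau}$.
Conservation of $\rho^\sigma\phi$ gives
$e^{-i(1+a)\tau}\asymp e^{-\sigma\tau}e^{-ja\tau}$, and we let $\tau\to\infty$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
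\section{The Anisotropic Problem as a Flow on a Torus}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the potential (\ref{akp}) we have
\[
u=\bigl(1+(\mu-1)\sin^2\theta\bigr)^{-1/2},\qquad
f=\frac{(\mu-1)\sin\theta\cos\theta}{1+(\mu-1)\sin^2\theta}.
\]
There are four nodes, over $\theta=0,\pi$, and four saddles, over $\theta=\pm\pi/2$. Put
\[
s_1=\sqrt{9-8\mu},\qquad s_2=\sqrt{9-8/\mu}.
\]
By (\ref{exponents}), $\lambda_{1,2}=(1\mp s_1)/2$ at the nodes and $a=(s_2-1)/2$ at the
saddles. The nodes are of type (F) exactly when $\mu>9/8$. When $\mu<9/8$, we call the
two nonconstant orbits in $\{x=0\}$ the {\it strong orbits} of the node.

The maps $\theta\mapsto\theta+\pi$, $\iota:(\theta,\psi)\mapsto(-\theta,-\psi)$ and the
time reversal $\psi\mapsto\psi+\pi$ generate a group of eight symmetries. They come from
the reflections in the axes and from $p\mapsto-p$, so they also act on $\Sigma_{h,R}$.
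The group is transitive on the nodes, on the saddles and on the strong orbits. The map
$\iota$ fixes each node, with differential $-\mathrm{id}$.

A separatrix is of {\it collision type} if it is a stable branch of a saddle with
$\psi=\pi$ or an unstable branch of a saddle with $\psi=0$. The other branches are of
{\it parabolic type}. The group is transitive on the eight branches of each type.

Part (i) of the next lemma belongs to the classical study of the collision manifold
\cite{Devaney,Casasayas}. We prove it because part (ii) uses the same estimate.

\begin{lemma}\label{portrait}
\begin{enumerate}
\item No orbit of (\ref{torus}) joins two saddles. Hence the basins of the nodes cover
the complement of the saddles. Each node is an endpoint of exactly two separatrices of
each type, and these are exchanged by $\iota$.
\item If $\mu<9/8$, a strong orbit is not a separatrix, and it is not a strong orbit of
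the node at its other end.
\end{enumerate}
\end{lemma}

\begin{pf}
The function $v=\sqrt u\cos\psi$ satisfies $v'=\sqrt u\sin^2\psi$. It increases strictly
on nonconstant orbits, so each such orbit joins two equilibria. We have $v=\pm1$ at the
nodes and $v=\pm c$ at the saddles, where $c=\mu^{-1/4}=\min\sqrt u$. On a separatrix of
collision type $|v|>c$, so its other end is a node.

Consider a separatrix of parabolic type leaving a saddle with $v=-c$. While $|v|<c$ we
have $\sin\psi\neq0$, so $\theta$ is monotone and
\[
|dv/d\theta|=\tfrac12\sqrt{u-v^2}\ge\tfrac12\sqrt{c^2-v^2},
\]
with equality only at isolated points. The angle $\alpha$ swept by $\theta$ between the
saddle and $v=0$ therefore satisfies $\alpha<2\int_{-c}^0(c^2-v^2)^{-1/2}dv=\pi$.

Suppose $\alpha\le\pi/2$. The corresponding zero energy solution comes from infinity,
stays in an open quadrant for $-\infty<t<t_0$, and has $q\cdot p=0$ at $t_0$. Since
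$\ddot q_1=-U^3q_1$ and $\ddot q_2=-\mu U^3q_2$, the functions $|q_1|$ and $|q_2|$ are
positive and strictly concave on $(-\infty,t_0)$. Their left derivatives at $t_0$ are
then negative, which contradicts $q\cdot p=0$. Thus
\begin{equation}
\pi/2<\alpha<\pi. \label{alpha}
\end{equation}
By symmetry, an orbit joining two saddles would sweep the angle $2\alpha$. This angle
would have to lie in $\pi\Z$, contrary to (\ref{alpha}). The rest of (i) follows from
the symmetries.

For (ii), follow backwards the strong orbit that tends to $(0,0)$ with $\psi>0$, and put
$\varphi=-\theta>0$. Then
\[
\frac{d\psi}{d\varphi}=\frac12-\frac12f(\varphi)\cot\psi,\qquad
\lim_{\varphi\to0}\frac{\psi}{\varphi}=\frac{\lambda_2}{2}>\frac14 .
\]
If $\varphi/4\le\psi\le\pi/2$, then $f(\varphi)\cot\psi\le(\mu-1)\varphi/\psi<1/2$, so
$d\psi/d\varphi>1/4$. This inequality therefore persists until $\psi$ reaches $\pi/2$,
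that is $v=0$, at some $\varphi=\beta$.

On $(0,\beta)$ the function $\cot\psi$ is positive and decreasing. Also $f>0$ on
$(0,\pi/2)$ and $f(\pi-\varphi)=-f(\varphi)$. Hence $\int_0^\varphi f\cot\psi>0$, and so
$\psi<\varphi/2$, for $0<\varphi\le\min(\pi,\beta)$. It follows that $\beta>\pi$. On
$[\pi/2,\pi]$ we have $d\psi/d\varphi\ge1/2$, so $\psi(\pi)>\pi/8+\pi/4$. Using
$d\psi/d\varphi>1/4$ once more, we get
\begin{equation}
\pi<\beta<3\pi/2. \label{beta}
\end{equation}
A strong orbit crosses $v=0$, so it is not a separatrix of collision type. If it were of
parabolic type, it would sweep the angle $\alpha+\beta\in(3\pi/2,5\pi/2)$, which would
have to lie in $\pi/2+\pi\Z$. If it were strong at both ends, it would sweep
$2\beta\in(2\pi,3\pi)$, which would have to lie in $\pi\Z$. Both are impossible.
\end{pf}

We also need an arithmetic property of the exponents.

\begin{lemma}\label{arithmetic}
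If $1<\mu<9/8$, the numbers $s_1$ and $s_2$ are not both rational.
\end{lemma}

\begin{pf}
Otherwise $X=-72\mu$ is rational, with $X+64=-8\mu s_2^2$ and $X+81=9s_1^2$. Then
$(X,72\mu s_1s_2)$ is a rational point, with $-81<X<-72$, of the curve
\[
E:\quad Y^2=X(X+64)(X+81)=X(X^2+145X+5184).
\]
We use descent by $2$-isogeny \cite{Silverman}. Let $D(A,B)\subset\Q^*/\Q^{*2}$ be the
group of squarefree divisors $d$ of $B$, of either sign, for which
\[
w^2=dm^4+Am^2n^2+(B/d)n^4
\]
has an integer solution with $\gcd(m,n)=1$. The rank $r$ of $Y^2=X(X^2+AX+B)$ satisfies
$2^{r+2}=|D(A,B)|\,|D(-2A,A^2-4B)|$.

The group $D(145,5184)$ lies in $\{\pm1,\pm2,\pm3,\pm6\}$. For $d=3$ the equation gives
\[
3w^2=(3m^2+64n^2)(3m^2+81n^2)\equiv(3m^2-4n^2)^2\pmod{17}.
\]
Since $3$ is not a square modulo $17$, this forces $3m^2\equiv4n^2$, and then $17$
divides both $m$ and $n$. So this group has order at most $4$.

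The group $D(-290,289)$ lies in $\{\pm1,\pm17\}$. Negative $d$ make the right side
negative. For $d=17$ the right side is $17m^4-290m^2n^2+17n^4\equiv2\pmod3$. So this
group is trivial, and $r=0$.

The finite group $E(\Q)$ injects into $E(\mathbb{F}_5)$, because $5$ is an odd prime of
good reduction \cite{Silverman}. The reduced curve $Y^2=X^3-X$ has eight points. Hence
$E(\Q)$ consists of the point at infinity and
\[
(0,0),\quad(-64,0),\quad(-81,0),\quad(-72,\pm72),\quad(72,\pm1224).
\]
None of these has $-81<X<-72$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonexistence of Analytic First Integrals in the Planar Problem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now combine the general lemmas of Section 2 with the properties of the AKP found
in Section 3.

\begin{theorem}\label{main}
Consider the planar AKP with any $\mu>1$, and let $h\in\R$ and $0<R\le\infty$.
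\begin{enumerate}
\item Every analytic first integral on $\Sigma_{h,R}$ is constant. More generally, all
derivatives of positive order of any $C^\infty$ first integral on $\Sigma_{h,R}$ vanish
along the rectilinear orbits $q_2=p_2=0$.
\item If $\sqrt{9-8\mu}\notin\Q$, in particular if $\mu>9/8$ or $\mu$ is irrational,
every meromorphic first integral on $\Sigma_{h,R}$ is constant.
\end{enumerate}
\end{theorem}

\begin{pf}
The first assertion of (i) follows from the second by the identity principle. Suppose
that $F$ contradicts either the second assertion of (i) or (ii).

\medskip\noindent{\it The leading term.}
In the smooth case there is a node $N$ at which the Taylor series of $g_N$ is not
constant. After subtracting $g_N(0)$ from $F$, Lemma \ref{leading} applies at $N$ with
$\sigma>0$. In the meromorphic case type (R) does not occur, since it requires
$s_1=(m-1)/(m+1)\in\Q$. Take any node $N$. If $P_N$ is constant, subtract this constant
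from $F$, which makes $\sigma>0$. In all cases we may thus assume that $P_N$ is not
constant.

Suppose $B_N$ meets $B_{N'}$, and compare the limits (\ref{limit}) on the intersection.
In the smooth case the Taylor series of $g_{N'}$ cannot be zero. In the meromorphic case
$g_{N'}\ne0$ by the identity principle. So Lemma \ref{leading} applies at $N'$ too. The
numbers $\sigma$ and $d$ must be the same as at $N$, and
$P_N\circ z_N=P_{N'}\circ z_{N'}$ on the intersection. By Lemma \ref{portrait} the
basins cover the connected set $\T^2_*=\T^2\setminus\{\text{saddles}\}$. We obtain a
nonconstant meromorphic first integral $G$ of the zero energy flow on
$(0,\infty)\times\T^2_*$, with
\[
G=P_N\circ z_N\quad\text{on }(0,\infty)\times B_N
\]
for every node $N$. All the $P_N$ have the same weight $\sigma$.

\medskip\noindent{\it Type {\rm(F)}.}
Here we adapt the spiral argument of \cite{Shibayama}. With $\kappa=e^{-2\pi/\omega}$,
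(\ref{scaling}) gives $G(\kappa\rho,\zeta)=\kappa^\sigma G(\rho,\zeta)$. Take $\zeta_1$
on a stable branch and $\zeta_2$ on an unstable branch of a saddle with $\psi=\pi$. Each
$\zeta_k$ lies in some basin $B_N$, and $\rho\mapsto z_N(\rho,\zeta_k)$ is a logarithmic
spiral. The zeros and poles of $P_N$ lie on finitely many lines through $0$. So $G$ is
analytic and nonzero at $(\rho_k,\zeta_k)$ for all $\rho_k$ outside a discrete set. Fix
such $\rho_1$ and $\rho_2$.

Let $\zeta\to\zeta_1$ along a transversal, from the appropriate side. The orbit of
$(\rho_1,\zeta)$ crosses a transversal through $\zeta_2$ at a point
$(\tilde\rho,\tilde\zeta)$ that depends continuously on $\zeta$, with $\tilde\rho\to0$
and $\tilde\zeta\to\zeta_2$. For every large integer $l$ we can therefore arrange
$\tilde\rho=\kappa^l\rho_2$, and we obtain
\[
G(\rho_1,\zeta_1)=\lim_{l\to\infty}\kappa^{l\sigma}\bigl(G(\rho_2,\zeta_2)+o(1)\bigr).
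\]
Hence $\sigma=0$, and $G(\rho_2,\zeta_2)$ does not depend on $\rho_2$. A homogeneous
function of degree zero that is constant on a spiral is constant. So $G$ is constant on
an open set, and hence everywhere, a contradiction.

\medskip\noindent{\it Reduction of the other types.}
Now (\ref{scaling}) gives $G=\rho^\sigma\phi(\zeta)$. We claim that $\sigma\ne0$. In the
smooth case we already know $\sigma>0$. In the meromorphic case $\lambda_2/\lambda_1$ is
irrational, so $P_N$ is a nonconstant monomial with integer exponents, and its weight is
not zero.

Replace $F$ by the product of its eight transforms under the symmetries. By
(\ref{limit}), this replaces $G$ by the product of its transforms and $\sigma$ by
$8\sigma$. So we may assume that $G$ is symmetric. Then $\phi$ has one order $i$ along
all separatrices of collision type and one order $j$ along all those of parabolic type.
These satisfy (\ref{index}), and in particular $(i,j)\neq(0,0)$.

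\medskip\noindent{\it Type {\rm(R)}.}
Here $P_N=cx^k$ with $k\ge1$, and $\sigma=k\lambda_1$. The line $x=0$ contains only two
nonconstant orbits, while two separatrices of each type end at $N$. So $(i,j)$ is
$(k,0)$ or $(0,k)$. Then (\ref{index}) gives $\lambda_1=1+a$ or $\lambda_1=-a$, which
contradicts $0<\lambda_1<1$.

\medskip\noindent{\it Type {\rm(L)} with $s_1$ irrational.}
Here $P_N=c_Nx^ky^l$. The integers $k,l$ are determined by
$\sigma=k\lambda_1+l\lambda_2$, so they are the same at all nodes. By Lemma
\ref{portrait}(ii) no separatrix lies in $x=0$. Since $(i,j)\ne(0,0)$, at every node the
two nonconstant orbits in $y=0$ are the separatrices of one type. Thus $(i,j)$ is
$(l,0)$ or $(0,l)$, with $l\ne0$.

If $k\ne0$, then $\phi$ has nonzero order along a strong orbit. By Lemma
\ref{portrait}(ii) the other end of this orbit is a node, and there the orbit must lie
in $x=0$ or in $y=0$. It is then strong at both ends or a separatrix, and the same lemma
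excludes both. So $k=0$, and (\ref{index}) gives $\lambda_2=1+a$ or $\lambda_2=-a$. This
contradicts $0<\lambda_2<1$.

\medskip\noindent{\it Type {\rm(L)} with $s_1$ rational.}
This occurs only in the smooth case. So $P_N$ is a polynomial, $i,j\ge0$, and $\sigma$ is
positive and rational. No separatrix lies in $x=0$, and $\iota$ exchanges the orbits in
$x>0$ with those in $x<0$. Hence the line $x=1$ meets one separatrix of each type,
transversally and at distinct points. The nonzero polynomial $P_N(1,y)$ vanishes at
these points to orders $i$ and $j$, and its degree is at most $\sigma/\lambda_2$.
Therefore
\[
\sigma\ge(i+j)\lambda_2>\frac{i+j}{2}.
\]
On the other hand, (\ref{index}) reads
\[
\sigma=\frac{i+j}{2}+\frac{i-j}{2}\,s_2 .
\]
So $i\ne j$, and $s_2$ is rational. This contradicts Lemma \ref{arithmetic}.
\end{pf}

Applying the theorem on each energy level, we obtain a local form of the statement of
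\cite{Santoprete}.

\begin{corollary}
For all $\mu>1$ and $R>0$, every analytic first integral $F$ of the planar AKP on
$\{0<|q|<R\}\times\R^2$ satisfies $dF\wedge dH=0$.
\end{corollary}

Analyticity cannot be replaced by smoothness. The construction below is the usual one in
scattering theory. The same contrast occurs in the $n$-centre problem \cite{Knauf},
where the obstruction comes from bounded orbits.

\begin{proposition}
Suppose $2h+U>0$ for $0<|q|<R$, as is the case if $h\ge0$ or if $R$ is small. Then
$\Sigma_{h,R}$ contains no nonempty compact invariant set, and every compactly supported
$C^\infty$ function on $\Pi=\Sigma_{h,R}\cap\{q\cdot p=0\}$ extends to a $C^\infty$ first
integral on $\Sigma_{h,R}$.
\end{proposition}

\begin{pf}
We have $\frac{d^2}{dt^2}|q|^2/2=\frac{d}{dt}(q\cdot p)=2h+U>0$. This excludes compact
invariant sets. It also shows that an orbit meets $\Pi$ at most once, transversally, at
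the minimum of $|q|$. The orbits through a compact set $K\subset\Pi$ stay away from
$q=0$ and spend a uniformly bounded time in $|q|\le R'$, for each $R'<R$. So their union
is closed in $\Sigma_{h,R}$. Extend a function supported in $K$ as a constant along the
orbits that meet $\Pi$, and by zero elsewhere.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonintegrability in Higher Dimensions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take $U=(a_1q_1^2+\dots+a_nq_n^2)^{-1/2}$ with all $a_k>0$. In both proofs below
the identity principle allows us to decrease $R$, so we assume that $p\ne0$ on
$\Sigma_{h,R}$. We begin with Gutzwiller's spatial problem, which has the integral
$L=q_1p_2-q_2p_1$.

\begin{theorem}
Let $n=3$ and $a_1=a_2\ne a_3$. For all $h$ and $R$, every analytic first integral $F$
on $\Sigma_{h,R}$ satisfies $dF\wedge dL=0$.
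\end{theorem}

\begin{pf}
The set $L=0$ consists of the motions in planes containing the $q_3$ axis. Each such
plane carries a planar AKP, on which $F$ is constant by Theorem \ref{main}. The planes
share the motions on the axis, so $F$ equals a single constant $c_0$ on $L=0$.

We claim that $(F-c_0)/L$ is analytic. In the coordinates $q$ and $e=p/|p|$, the function
$L$ is a positive multiple of $q_1e_2-q_2e_1$. Its differential is nonzero on $L=0$,
except where $q_1=q_2=e_1=e_2=0$. Near such a point, $F-c_0$ vanishes when
$(q_1,q_2)=\alpha b$ and $(e_1,e_2)=\beta b$, for all small $\alpha,\beta\in\R$ and
$b\in\R^2$. It then vanishes for small complex $\alpha,\beta,b$ as well. So it vanishes
on the germ of the complex quadric $q_1e_2-q_2e_1=0$, whose equation is irreducible, and
the claim follows.

The quotient is again an analytic first integral. By iteration,
$F=c_0+c_1L+\dots+c_{m-1}L^{m-1}+L^mF_m$ with $F_m$ analytic, for every $m$. Hence
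$dF\wedge dL=L^m\,dF_m\wedge dL$ vanishes to infinite order on $L=0$, and so
identically.
\end{pf}

The Poisson bracket of two first integrals on $\Sigma_{h,R}$ is defined using any local
extensions, and does not depend on them. Liouville integrability on $\Sigma_{h,R}$ means
the existence of $n-1$ functionally independent first integrals in involution.

\begin{theorem}\label{higher}
Let $n\ge3$, and suppose that some ratio $\mu=a_j/a_i>1$ satisfies
$\sqrt{9-8\mu}\notin\Q$. Then for all $h$ and $R$ the system is not Liouville integrable
on $\Sigma_{h,R}$ by meromorphic first integrals.
\end{theorem}

\begin{pf}
Write $q=(\bar q,\xi)$ and $p=(\bar p,\eta)$, where $\bar q=(q_i,q_j)$, and put
$w=(\xi,\eta)\in\R^{2n-4}$. The invariant manifold $\Sigma'=\Sigma_{h,R}\cap\{w=0\}$
carries a planar AKP to which Theorem \ref{main}(ii) applies. Near $\Sigma'$ we use the
coordinates $z=(\bar q,\bar p/|\bar p|)$ and $w$, the length $|\bar p|$ being determined
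by the energy. The equations have the form
\[
\dot z=X(z)+O(|w|^2),\qquad \dot w=M(z)w+O(|w|^3).
\]
Let $X^\circ$ be the vector field obtained by dropping the remainders, and let
$\mathcal M$ be the field of meromorphic functions on $\Sigma'$.

A nonzero meromorphic function has an expansion
$F(z,\ep w)=\ep^{\nu(F)}(F^\circ(z,w)+O(\ep))$, with $F^\circ\neq0$ homogeneous in $w$.
We have $F^\circ\in\mathcal M(w)$, because its local expressions in lowest terms, with
monic denominator, agree. If $F$ is a first integral then $X^\circ F^\circ=0$. We define
the order $\nu$ of a differential form in the same way, by pulling it back under
$w\mapsto\ep w$.

Suppose $F_1,\dots,F_{n-1}$ are independent first integrals in involution. We may assume
that the $F_k^\circ$ are algebraically independent over $\R$. This is Ziglin's lemma
\cite{Ziglin}, whose proof we recall. Suppose $F_1^\circ,\dots,F_{k-1}^\circ$ are
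algebraically independent but $Q(F_1^\circ,\dots,F_k^\circ)=0$, where $Q\neq0$ has least
possible degree in the last variable. We may take $Q$ weighted homogeneous, of weight $e$
say, for the weights $\nu(F_l)$. Then $\nu(Q(F))>e$ and
$\nu(\partial_kQ(F))=e-\nu(F_k)$. Replacing $F_k$ by $Q(F)$ preserves independence and
involution, and it strictly decreases the nonnegative integer
\[
\nu(dF_1\wedge\dots\wedge dF_k)-\nu(F_1)-\dots-\nu(F_k).
\]
So the process stops, and we continue by induction on $k$.

Extend the $F_k$ off the energy level so that they do not depend on $|\bar p|$. In
$\{F_k,F_l\}$ the terms involving derivatives in $(\bar q,\bar p)$ have order at least
$\nu(F_k)+\nu(F_l)$. The coefficient of order $\nu(F_k)+\nu(F_l)-2$ is the bracket of
$F_k^\circ$ and $F_l^\circ$ in the variables $w$, which must therefore vanish. Hence the
$w$-gradients of the $n-1$ functions $F_k^\circ$ span an isotropic subspace, of dimension
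at most $n-2$. By the Jacobian criterion, these functions are algebraically dependent
over $\mathcal M$.

Choose a relation $\sum_\gamma c_\gamma(z)(F^\circ)^\gamma=0$ with the fewest terms, and
with one coefficient equal to $1$. Applying $X^\circ$ gives the shorter relation
$\sum_\gamma(Xc_\gamma)(F^\circ)^\gamma=0$, so $Xc_\gamma=0$ for all $\gamma$. By Theorem
\ref{main}(ii) the $c_\gamma$ are constants. This contradicts algebraic independence over
$\R$.
\end{pf}

Up to a common factor, only countably many $(a_1,\dots,a_n)$ fail the hypothesis of
Theorem \ref{higher}, and in each of them all ratios are rational and at most $9/8$. We
have not determined whether the planar problem has a meromorphic first integral on
$\Sigma_{h,R}$ when $\mu>1$ and $\sqrt{9-8\mu}$ is rational. A negative answer would
extend Theorem \ref{higher} to every anisotropy.

\end{document}
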